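# Joint exceedances of power products without uniqueness or non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen and Drees showed that joint exceedances of products of powers of independent regularly varying variables are governed by a linear program. Their exact asymptotics require a unique optimal solution and, in dimension above two, a non-degenerate one. We remove both assumptions. For factors whose logarithms have Gamma-type tails, the joint exceedance probability is asymptotic to $Cx^{-\tau}(\log x)^{\rho}(\log\log x)^m$, and we compute $C,\rho,m$ from the faces of the optimal polytope. For arbitrary regularly varying factors we find the exact order and prove that the minimum of the products is regularly varying. We also characterize the exponent matrices that force regular variation on $(0,\infty)^d$. As a consequence, every lagged pair in every stochastic volatility model with Gamma-type log-volatility is regularly varying on $(0,\infty)^2$.

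## 1. Introduction

Let $e^{\eta_j}$ be independent random variables whose tails are regularly varying with index $-1$. We study

$$\mathbb P\Big(\prod_j (e^{\eta_j})^{a_{ij}}>c_ix,\ \ 1\le i\le d\Big),\qquad x\to\infty. \tag{1.1}$$

Janssen and Drees [6] met this problem in their stochastic volatility (SV) model. They related it to the program of minimizing $\sum_j\kappa_j$ subject to $\kappa\ge0$ and $\sum_ja_{ij}\kappa_j\ge1$ for all $i$. Let $\tau$ be its value.

**Previous results.**

- For $d=2$ and non-negative exponents, [6, Theorems 4.2 and 5.1] give exact asymptotics if the optimal solution is *unique*. Merging identical columns sometimes restores uniqueness [6, Remark 4.3].
- The strongest general result we know is [7, Theorem 3.3]. It covers every $d$ and finitely many real exponents, if the optimal solution is *unique and has exactly $d$ positive coordinates*. Otherwise [7, Theorem 3.1] gives only $x^{-\tau+o(1)}$.
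- For $d=2$ and finitely many non-negative exponents, Zhang, Bolin, Engelke and Huser [10] compute the logarithmic rate. They also compute the tail dependence coefficient when both rows attain their maxima in the same columns.
- The case $d=1$ is classical; see Breiman [2], Embrechts and Goldie [3] and Rootzén [9].

**New results.** We allow any dimension, real exponents, infinitely many factors, and any feasible program.

- Theorem A gives the exact asymptotics of (1.1), with the constant, when $\mathbb P(\eta_j>z)\sim K_jz^{\beta_j}e^{-z}$ with arbitrary real $\beta_j$.
- Theorem B treats arbitrary regularly varying factors. It contains the exact asymptotics of [6, Theorem 4.2] and [7, Theorem 3.3], and a multivariate form of the Embrechts–Goldie product theorem.
- Theorem C determines exactly which matrices give regular variation on $(0,\infty)^d$ for all such factors. In particular, a tail assumption such as that of Theorem A cannot simply be dropped.
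- Theorem D removes from [6, Theorem 5.1] the uniqueness assumption, the additional moment assumption and the restriction $\beta\ne-1$. It also gives the joint tail at any number of time points.

The main step is an exact representation of (1.1) as an integral over the set of all optimal solutions. We use strict complementarity [4] and Hoffman's error bound [5]. The resulting integral is evaluated by sector decomposition, an idea from the theory of Feynman integrals (see, e.g., [8]).

## 2. Statement of results

Vector inequalities are componentwise, $|\cdot|$ is the $\ell^1$ norm, and $[d]=\{1,\dots,d\}$. Integrals over a polyhedron or subspace use Euclidean Lebesgue measure on its affine hull, which is the unit mass in dimension zero. Faces of a polytope are non-empty and include the polytope itself.

### 2.1 The model

Let $J$ be a countable set and let $a_j\in\mathbb R^d$ for $j\in J$, with $a_j\to0$ if $J$ is infinite. Let the real random variables $\eta_j$ and the random vector $W^0\in\mathbb R^d$ be independent. Fix $b\in(0,\infty)^d$ and put

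$$Y=W^0+\sum_{j\in J}a_j\eta_j,\qquad p(t,u)=\mathbb P(Y>tb+u),\quad u\in\mathbb R^d.$$

The series is assumed to converge almost surely. Problem (1.1) is the case $W^0=0$, $b=\mathbf 1$, $t=\log x$, $u_i=\log c_i$.

From now on $x$ denotes the variable of the program

$$\text{minimize }\sum_jx_j\quad\text{subject to}\quad x\in\ell^1(J),\quad x\ge0,\quad \sum_jx_ja_j\ge b. \tag{2.1}$$

We assume that it is feasible. Let $\tau$ be its value, $P$ its set of optimal solutions, and $B=\{j:x_j>0\text{ for some }x\in P\}$.

**Lemma 1.** *The set $B$ is finite, $P$ is a non-empty polytope, and $\tau>0$. There is $y\in[0,\infty)^d$ with*

$$y\cdot b=\tau,\qquad y\cdot a_j=1\ \ (j\in B),\qquad \sup_{j\notin B}y\cdot a_j<1,$$

*such that $y_i>0$ if and only if the $i$-th constraint is an equality on all of $P$.*

Label $B=[n]$, regard $P$ as a subset of $\mathbb R^n$, and let $A$ be the matrix with columns $a_1,\dots,a_n$. Then

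$$Y=A\eta+W,\qquad \eta=(\eta_1,\dots,\eta_n),\qquad W=W^0+\sum_{j\notin B}a_j\eta_j.$$

Our assumptions are the following.

**(T)** For $j\in B$, the tail of $e^{\eta_j}$ is regularly varying with index $-1$.

**(M)** For some $y$ as in Lemma 1, $\mathbb Ee^{\theta\cdot W}<\infty$ for all $\theta\in[0,\infty)^d$ sufficiently close to $y$.

We fix this $y$. In the setting of [7, Theorem 3.3], (M) follows from the moment assumption made there. It is often automatic.

**Lemma 2.** *Suppose that $W^0=0$ and that every $e^{\eta_j}$, $j\in J$, has a regularly varying tail of index $-1$. Then (M) holds, for every $y$ as in Lemma 1, in each of these cases:*

1. *$J$ is finite, and for each $j$ either $a_j\ge0$ or $\eta_j$ is bounded below.*
2. *The $\eta_j$ are identically distributed, $a_j\ge0$, and $\sum|a_j|<\infty$.*
3. *The $\eta_j$ are identically distributed with mean zero and finite variance, $a_j\ge0$, and $\sum|a_j|^2<\infty$.*

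Factors that vanish with positive probability, as allowed in [6, 7], are handled by first conditioning on $W$ and $\eta_1,\dots,\eta_n$ being finite.

For a face $F$ of $P$ define

$$S_F=\{j:x_j>0\text{ for some }x\in F\},\qquad I_F=\{i:(Ax)_i=b_i\text{ for all }x\in F\},$$

$$V_F=\operatorname{span}\big(\{a_j:j\in S_F\}\cup\{\mathbf e_i:i\notin I_F\}\big),\qquad W_F=W+\sum_{j\in B\setminus S_F}a_j\eta_j.$$

Let $L_F\subset\mathbb R^{S_F}\subset\mathbb R^n$ be the linear space parallel to $F$, and let $M_F$ be its orthogonal complement in $\mathbb R^{S_F}$. Put

$$\Phi_F(u)=\int_{M_F}e^{-\mathbf 1\cdot z}\;\mathbb P\big((Az+W_F)_i>u_i\text{ for all }i\in I_F\big)\,dz. \tag{2.2}$$

This may be infinite for faces that do not contribute below.

For $b=\mathbf 1$, regular variation of $e^Y$ on $(0,\infty)^d$ can be expressed through survival functions. It means that $p(t,u)/p(t,0)$ has a finite limit $G(u)$ for every $u$, and that $G(u)\to0$ whenever one coordinate of $u$ tends to $+\infty$. The limit measure gives mass $G(u)$ to $\prod_i(e^{u_i},\infty)$.

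### 2.2 Gamma-type tails

Suppose that

$$\mathbb P(\eta_j>z)\sim K_jz^{\beta_j}e^{-z}\quad(z\to\infty),\qquad K_j>0,\ \beta_j\in\mathbb R,\ j\in B. \tag{2.3}$$

No density is assumed. Define

$$\rho(F)=\dim F+\sum_{j\in S_F}\beta_j,\qquad \rho=\max_F\rho(F).$$

Call $F$ *critical* if $\rho(F)=\rho$. Let $m$ be the largest integer for which there is a chain $F_0\subsetneq\dots\subsetneq F_m$ of critical faces. Call $F$ *dominant* if it is the top face $F_m$ of such a longest chain. Finally, put

$$F^\delta=\{x\in F:\ x_j>\delta\ (j\in S_F),\ \ (Ax-b)_i>\delta\ (i\notin I_F)\},\qquad Z_F(\delta)=\int_{F^\delta}\prod_{j\in S_F}K_jx_j^{\beta_j}\,dx.$$

**Theorem A.** *Assume (2.3) and (M). For each dominant face $F$, the function $\Phi_F$ is finite and positive, and*

$$c_F=\lim_{\delta\downarrow0}Z_F(\delta)/|\log\delta|^m$$

*exists in $(0,\infty)$. For every $u\in\mathbb R^d$,*

$$p(t,u)\sim e^{-\tau t}\,t^\rho(\log t)^m\sum_{F\ \mathrm{dominant}}c_F\Phi_F(u),\qquad t\to\infty. \tag{2.4}$$

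*For $b=\mathbf 1$, the vector $e^Y$ is regularly varying on $(0,\infty)^d$ if and only if $I_F=[d]$ for every dominant $F$.*

If $m=0$, then $c_F=\int_F\prod_{j\in S_F}K_jx_j^{\beta_j}dx$. In general, $c_F$ is a finite sum of the convergent integrals (6.2).

### 2.3 Arbitrary regularly varying factors

**Theorem B.** *Assume (T) and (M), and let $u\in\mathbb R^d$. As $t\to\infty$:*

1. *We have $\displaystyle p(t,u)\asymp\int_{tP}\prod_{j\in B}\mathbb P(\eta_j>x_j)\,dx$.*
2. *For every real $s$, $p(t+s,u)/p(t,u)\to e^{-\tau s}$. In particular, for $b=\mathbf 1$ the tail of $\min_ie^{Y_i}$ is regularly varying with index $-\tau$.*
3. *If $V_v$ is the same for all vertices $v$ of $P$, then $\Phi_P$ is finite and $p(t,u)/p(t,0)\to\Phi_P(u)/\Phi_P(0)$.*
4. *If $P=\{\kappa\}$, degenerate or not, then $\displaystyle p(t,u)\sim\Phi_P(u)\prod_{j\in B}\mathbb P(\eta_j>t\kappa_j)$.*

If $P=\{\kappa\}$ and $n=d$, then $\Phi_P(u)=|\det A|^{-1}\,\mathbb Ee^{y\cdot W}\prod_iy_i^{-1}e^{-y_iu_i}$. Part 4 then reduces to [7, Theorem 3.3].

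**Theorem C.** *Let $J$ be finite, $W^0=0$ and $b=\mathbf 1$. The following are equivalent.*

1. *The vector $e^Y$ is regularly varying on $(0,\infty)^d$ for every choice of independent factors $e^{\eta_j}\ge1$ with regularly varying tails of index $-1$.*
2. *Every optimal solution satisfies all $d$ constraints with equality, and $\operatorname{span}\{a_j:v_j>0\}$ is the same for all vertices $v$ of $P$.*

For example, $(e^{\eta_1+\eta_3/2},e^{\eta_2+\eta_3/2})$ need not be regularly varying on $(0,\infty)^2$, although its minimum is always regularly varying.

### 2.4 Stochastic volatility

Let

$$X_k=\sigma_kU_k,\qquad \log\sigma_k=\sum_{i\ge0}\alpha_i\eta_{k-i},$$

where $(\eta_k)$ and $(U_k)$ are independent i.i.d. sequences. Assume that:

- $\mathbb P(\eta_0>z)\sim Kz^\beta e^{-z}$ with $K>0$ and $\beta\in\mathbb R$, and $\mathbb E\eta_0^2<\infty$;
- $\alpha_i\in[0,1]$ and $\max_i\alpha_i=1$;
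- either $\sum\alpha_i<\infty$, or $\sum\alpha_i^2<\infty$ and $\mathbb E\eta_0=0$;
- $\mathbb P(U_0>0)>0$ and $\mathbb E(U_0^+)^{1+\delta}<\infty$ for some $\delta>0$.

This includes every model of [6, Definition 3.1]. Taking $U_k\equiv1$ gives the volatilities themselves.

For times $h_1<\dots<h_d$, take $b=\mathbf 1$ and $a_j=(\alpha_{h_i-j})_{i\le d}$, where $\alpha_i=0$ for $i<0$. Let $W^0$ have the law of $(\log U_{h_i})_{i\le d}$ given that all $U_{h_i}$ are positive.

**Theorem D.** *For every such model and all $h_1<\dots<h_d$, the probability $\mathbb P(X_{h_i}>e^{t+u_i},\ i\le d)$ is asymptotic to $\mathbb P(U_0>0)^d$ times the right side of (2.4).*

*For every $h\ge1$, the pair $(X_0,X_h)$ is regularly varying on $(0,\infty)^2$ with index $-\tau$. For this pair, let $n_0$ be the number of $j\in B$ for which the two entries of $a_j$ are equal. Put $n_1=|B|-n_0$ and $\gamma=1+\beta$. Then $\rho$ and $m$ are as follows.*

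| Case | $\rho$ | $m$ |
|---|---|---|
| $n_0\ge1,\ \gamma<0$ | $\beta$ | $0$ |
| $n_0\ge1,\ \gamma=0$ | $-1$ | $n_0-1$ |
| $n_0\ge1,\ \gamma>0,\ n_1\gamma<1$ | $n_0\gamma-1$ | $0$ |
| $n_0\ge1,\ n_1\gamma=1$ | $n_0\gamma-1$ | $1$ |
| $n_0\ge1,\ n_1\gamma>1$ | $(n_0+n_1)\gamma-2$ | $0$ |
| $n_0=0,\ \gamma<0$ | $2\beta$ | $0$ |
| $n_0=0,\ \gamma=0$ | $-2$ | $n_1-2$ |
| $n_0=0,\ \gamma>0$ | $n_1\gamma-2$ | $0$ |

*In the first three rows, $G(u)$ is proportional to $\mathbb E\exp\big(\tau\min_i(W_F-u)_i\big)$ for any dominant $F$. In the other rows, $G(u)=e^{-y\cdot u}$.*

**Example.** Take $\alpha=(1,0,\frac12,\frac12,0,\dots)$ and $h=1$. The columns in $B$ are $(1,0)$, $(0,1)$ and $(\frac12,\frac12)$, and $P$ is a segment. Thus $\mathbb P(X_0>e^t,X_1>e^t)$ is asymptotic to a positive constant times

$$e^{-2t}t^{\beta}\ \ (\beta<-\tfrac12),\qquad e^{-2t}t^{-1/2}\log t\ \ (\beta=-\tfrac12),\qquad e^{-2t}t^{3\beta+1}\ \ (\beta>-\tfrac12).$$

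The limit measure also changes form at $\beta=-\frac12$. No such transition occurs when the optimal solution is unique.

## 3. Preliminaries

**Proof of Lemma 1.** Let $J$ be finite. The optimal set is a non-empty polytope, and $\tau>0$ because $b>0$. The Goldman–Tucker theorem [4] gives an optimal $x$ and a dual optimal $y$ such that

$$x_j+(1-y\cdot a_j)>0\ \text{ for all }j,\qquad y_i+\Big(\sum_jx_ja_j-b\Big)_i>0\ \text{ for all }i.$$

Together with complementary slackness, this is the claim.

Let $J$ be infinite. Doubling and truncating a feasible point gives a feasible point with finite support $J_0$ and cost $\tau_0$. Put $c=\tau_0/\min_ib_i$. Choose a finite $J_1\supset J_0$ with $c|a_j|\le\frac12$ for $j\notin J_1$, and take $y$ for the program restricted to $J_1$. Then $|y|\le c$, so $y\cdot a_j\le\frac12$ off $J_1$. Every feasible $x$ satisfies

$$\sum_jx_j-y\cdot b=\sum_j(1-y\cdot a_j)x_j+y\cdot\Big(\sum_jx_ja_j-b\Big),$$

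and all terms on the right are non-negative. Hence the full and restricted programs have the same value and the same optimal solutions. ∎

**Proof of Lemma 2.** There is $r\in(0,1)$ with $\theta\cdot a_j\le r$ for all $j\notin B$ and all $\theta$ near $y$. Case 1 follows. For $0\le s\le r$, convexity gives $\mathbb Ee^{s\eta_j}\le1+Cs$ in case 2, and Taylor's formula gives $\mathbb Ee^{s\eta_j}\le1+Cs^2$ in case 3. Now use independence and Fatou's lemma. ∎

### Geometry

Define a linear map $\lambda:\mathbb R^n\to\mathbb R^{n+d}$ by

$$\lambda(x)=\big(x,\ Ax-\tau^{-1}(\mathbf 1\cdot x)b\big).$$

Then $tP=\{x:\mathbf 1\cdot x=\tau t,\ \lambda(x)\ge0\}$, and $\lambda(x)=(x,Ax-tb)$ on $tP$. The polyhedral cone $\{\lambda\ge0\}$ is the cone over $P$. Note also that $\mathbf 1\cdot z=y\cdot Az$ for all $z\in\mathbb R^n$.

Let $E_F=S_F\cup\{n+i:i\notin I_F\}$. This is the set of coordinates of $\lambda$ that are positive on the relative interior of $F$. It determines $F$, and

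$$\operatorname{span}F=\{x:\lambda_k(x)=0\text{ for }k\notin E_F\},\qquad L_F=\operatorname{span}F\cap\mathbf 1^\perp. \tag{3.1}$$

Since $y_i=0$ for $i\notin I_F$, it follows that

$$L_F=\{z\in\mathbb R^{S_F}:(Az)_{I_F}=0\}. \tag{3.2}$$

Put $N_F=L_P\cap L_F^\perp$ and

$$\Gamma_F=\{\xi\in N_F:\lambda_k(\xi)\ge0\text{ for }k\notin E_F\}.$$

Every $x\in tP$ has a unique decomposition

$$x=x'+\xi,\qquad x'\in\operatorname{aff}(tF),\quad \xi\in N_F. \tag{3.3}$$

Here $dx=dx'\,d\xi$, and $\lambda_k(x)=\lambda_k(\xi)$ for $k\notin E_F$. In particular $\xi\in\Gamma_F$, so $\Gamma_F$ has positive measure in $N_F$. By (3.1), the map $\xi\mapsto(\lambda_k(\xi))_{k\notin E_F}$ is injective on $N_F$.

Let $\Omega=[0,\infty]^{n+d}$, a compact metrizable space. Let $\Omega_F$ be the set of points whose infinite coordinates are exactly those in $E_F$. Define $\iota_F:\Gamma_F\to\Omega_F$ by $\iota_F(\xi)_k=\lambda_k(\xi)$ for $k\notin E_F$. If $o$ is in the relative interior of $F$, then $to+\xi\in tP$ for large $t$, and $\lambda(to+\xi)\to\iota_F(\xi)$.

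**Lemma 3.** *If $x_t\in tP$ and $\lambda(x_t)\to\omega$ along a sequence $t\to\infty$, then $\omega\in\Omega_F$ for some face $F$.*

*Proof.* The set $E$ of infinite coordinates of $\omega$ is non-empty. The points $x_t$ stay at bounded distance from the subspace $\{\lambda_k=0,\ k\notin E\}$. For large $t$, the projection of $x_t$ on this subspace therefore has $\lambda_k>0$ for all $k\in E$. A positive multiple of it lies in the relative interior of a face $F$, and $E_F=E$. ∎

**Lemma 4.** *For every face $F$:*

1. *We have $\Phi_F(u+v)=e^{-y\cdot v}\Phi_F(u)$ for $v\in V_F$. In particular, $\Phi_F(u+sb)=e^{-\tau s}\Phi_F(u)$.*
2. *The function $\Phi_F$ is strictly positive.*
3. *If $i\notin I_F$, then $\Phi_F$ does not depend on $u_i$. If $i\in I_F$ and $\Phi_F$ is finite, then $\Phi_F(u)\to0$ as $u_i\to\infty$.*

*Proof.* Write $I=I_F$, and let $V_F'$ be the projection of $V_F$ on $\mathbb R^I$. By (3.2), $z\mapsto(Az)_I$ is an isomorphism from $M_F$ onto $V_F'$. Hence, for a constant $c\in(0,\infty)$,

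$$\Phi_F(u)=c\int_{V_F'}e^{-y_I\cdot w}\;\mathbb P\big(w+(W_F)_I>u_I\big)\,dw. \tag{3.4}$$

Translating $w$ proves part 1. Note that $b\in V_F$, because $b$ and $Ax$ agree on $I$ for $x\in F$. By monotone convergence, $\Phi_F(u-sb)>0$ for large $s$, so part 1 gives part 2. Part 3 follows from the definition and dominated convergence. ∎

## 4. Reduction to an integral over the optimal polytope

Assume (T) and (M). By the representation and uniform convergence theorems [1], there are continuous functions $\ell_j:[0,\infty)\to(0,\infty)$ with

$$\mathbb P(\eta_j>z)\sim e^{-z}\ell_j(z),\qquad \ell_j(z+h)/\ell_j(z)\to1\ \text{ locally uniformly in }h.$$

Fix any such functions. For every $\delta>0$ they satisfy the Potter bound

$$\ell_j(z')\le C_\delta\,\ell_j(z)e^{\delta|z-z'|},\qquad z,z'\ge0. \tag{4.1}$$

Put $\ell(x)=\prod_{j\in B}\ell_j(x_j)$ and $\ell^F(\xi)=\prod_{j\in B\setminus S_F}\ell_j(\xi_j)$. Define

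$$H(t)=\int_{tP}\ell(x)\,dx,\qquad H_F(t,R)=\int_{tF}1\Big\{\min_{k\in E_F}\lambda_k(x)>R\Big\}\prod_{j\in S_F}\ell_j(x_j)\,dx.$$

Let $g$ be a positive function with $H=O(g)$. Let $Q_t$ be the image under $\lambda$ of the measure $\ell(x)\,dx/g(t)$ on $tP$. By compactness, every sequence $t\to\infty$ has a subsequence along which $Q_t$ converges weakly on $\Omega$.

**Proposition 5.** *Let $t\to\infty$ along a sequence for which $Q_t\to Q$ weakly. Along this sequence, the numbers*

$$w_F=\lim_{R\to\infty}\limsup_t\frac{H_F(t,R)}{g(t)}$$

*are finite, and*

$$Q=\sum_Fw_F\,(\iota_F)_*\big(\ell^F(\xi)\,d\xi\big). \tag{4.2}$$

*Moreover, for every $u\in\mathbb R^d$,*

$$\frac{e^{\tau t}p(t,u)}{g(t)}\longrightarrow\sum_{F:\,w_F>0}w_F\Phi_F(u)<\infty. \tag{4.3}$$

*Proof.* We use twice the following consequence of Skorokhod's representation theorem.

$(*)$ Let finite measures $\mu_t$, carried by sets $\mathcal D_t$ in a separable metric space, converge weakly to $\mu$. Let $f_t$ be measurable functions, uniformly bounded on $\mathcal D_t$. Suppose that for $\mu$-almost every $z$ we have $f_t(z_t)\to f(z)$ whenever $\mathcal D_t\ni z_t\to z$. Then $\int f_t\,d\mu_t\to\int f\,d\mu$.

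**Step 1: an exact representation.** Let $\epsilon>0$ be a small number, to be chosen in Step 2. For $\omega\in\Omega$ and $\zeta\in\mathbb R^n$ put

$$D(\omega,\zeta)=\int_{L_P}1\{\omega+\lambda(\xi)\ge0\}\,e^{-\epsilon|\zeta-\xi|}\,d\xi.$$

If $\lambda_k$ vanishes on $L_P$, the $k$-th constraint always holds. Otherwise the level sets of $\lambda_k$ in $L_P$ are null. So $D$ is continuous on $\Omega\times\mathbb R^n$ by dominated convergence.

For $x\in tP$ and $z\in\mathbb R^n$,

$$D(\lambda(x),z-x)=\int_{tP}e^{-\epsilon|z-x'|}\,dx'. \tag{4.4}$$

Let $t\ge1$, and let $x^*\in tP$ be a point nearest to $z$. The set $(1-1/t)x^*+P$ lies in $tP$, within distance $\operatorname{diam}P$ of $x^*$. Hence

$$D(\lambda(x),z-x)\ge c\,e^{-\epsilon\operatorname{dist}(z,tP)}\ge c\,e^{-\epsilon|z-x|}, \tag{4.5}$$

with $c>0$ independent of $t,x,z$.

Let $\Omega'$ be the closure of $\lambda(\bigcup_{t\ge1}tP)$ in $\Omega$. By (4.5) and continuity,

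$$\pi(\omega,\zeta)=e^{-\epsilon|\zeta|}/D(\omega,\zeta)$$

is bounded and continuous on $\Omega'\times\mathbb R^n$. By (4.4), it is a partition of unity:

$$\int_{tP}\pi(\lambda(x),z-x)\,dx=1,\qquad z\in\mathbb R^n,\ t\ge1. \tag{4.6}$$

Define measures on $\mathbb R$ by

$$\nu_j^r(d\zeta)=\frac{\mathbb P(\eta_j-r\in d\zeta)}{e^{-r}\ell_j(r)}\quad(0\le r<\infty),\qquad \nu_j^\infty(d\zeta)=e^{-\zeta}d\zeta.$$

They are vaguely continuous in $r\in[0,\infty]$. At $r=\infty$ this holds because $\nu_j^r((h,\infty))\to e^{-h}$ for every $h$.

Write $\omega\in\Omega'$ as $(x,s)\in[0,\infty]^n\times[0,\infty]^d$. Put $\nu^\omega=\bigotimes_j\nu_j^{x_j}$ and

$$\Psi_u(\omega)=\mathbb E\int\pi(\omega,\zeta)\,1\{A\zeta+s+W>u\}\,\nu^\omega(d\zeta).$$

Insert (4.6), with $z=\eta$, into $p(t,u)=\mathbb E\,1\{A\eta+W>tb+u\}$. Since $\mathbf 1\cdot x=\tau t$ on $tP$, Tonelli's theorem gives

$$e^{\tau t}p(t,u)=\int_{tP}\Psi_u(\lambda(x))\,\ell(x)\,dx=g(t)\int\Psi_u\,dQ_t. \tag{4.7}$$

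**Step 2: a uniform bound.** We claim that, for a suitable $\epsilon$, the cube $q+[0,1]^n$ with $q\in\mathbb Z^n$ contributes at most

$$C_u\,e^{-\epsilon|q|/2} \tag{4.8}$$

to $\Psi_u(\lambda(x))$, uniformly in $t\ge1$ and $x\in tP$.

Hoffman's theorem [5] states that the distance from $z$ to a non-empty polyhedron $\{Mz'\le r\}$ is at most $C_M|(Mz-r)^+|$, where $C_M$ depends only on $M$. Apply it to $tP=\{z\ge0,\ Az\ge tb,\ \mathbf 1\cdot z\le\tau t\}$. We obtain a constant $C_0$ with

$$\operatorname{dist}(z,tP)\le C_0\big(|z^-|+|(tb-Az)^+|+(\mathbf 1\cdot z-\tau t)^+\big).$$

Put $\vartheta=\epsilon C_0$. By (M), we can choose $\epsilon$ so small that $\vartheta\le1$ and $\mathbb Ee^{\theta\cdot W}<\infty$ for all $\theta$ in the finite set

$$\Theta=\{y,(1-\vartheta)y\}+\{0,\vartheta\}^d.$$

Condition on $W$ and write $z=x+\zeta$. Where the indicator in $\Psi_u$ is non-zero, we have $Az-tb>u-W$. This gives

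$$|(tb-Az)^+|\le|u|+|W^+|,\qquad \mathbf 1\cdot\zeta=\mathbf 1\cdot z-\tau t=y\cdot(Az-tb)\ge y\cdot(u-W).$$

So the cube contributes only if $\mathbf 1\cdot q\ge y\cdot(u-W)-n$. By (4.5), the integrand on the cube is at most

$$C_u\exp\big(-\epsilon|q|+\vartheta|(x+q)^-|+\vartheta|W^+|+\vartheta(\mathbf 1\cdot q)^+\big).$$

Next, $\mathbb P(\eta_j\ge r)\le Ce^{-r^+}\ell_j(r^+)$ for all real $r$. Using $r^+=r+r^-$ and (4.1), we get

$$\nu^{\lambda(x)}(q+[0,1]^n)\le C\exp\big(-\mathbf 1\cdot q-|(x+q)^-|+\epsilon|q|/2\big).$$

The function $r\mapsto-r+\vartheta r^+$ is non-increasing and Lipschitz. For a contributing cube, the product of the last two bounds is therefore at most

$$C_ue^{-\epsilon|q|/2}\exp\big(y\cdot W+\vartheta(y\cdot W)^-+\vartheta|W^+|\big)=C_ue^{-\epsilon|q|/2}\max_{\theta\in\Theta}e^{\theta\cdot W}.$$

Taking expectations proves (4.8). In particular, $\Psi_u$ is bounded on $\lambda(\bigcup_{t\ge1}tP)$.

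**Step 3: continuity at infinity.** Let $x_t\in tP$ and $\omega_t=\lambda(x_t)\to\omega=(x,s)$ as $t\to\infty$. By Lemma 3, $\omega\in\Omega_F$ for some $F$. We show that $\Psi_u(\omega_t)\to\Psi_u(\omega)$.

Regard the integrands as functions of $(\zeta,W)$. They are uniformly bounded, and they converge in the sense required by $(*)$ outside the set

$$\bigcup_{i\in I_F}\{(A\zeta)_i+s_i+W_i=u_i\}.$$

Take $\kappa\in F$. Since $A\kappa\ge b>0$, for fixed $W$ this set meets each line of direction $\kappa$ in finitely many points. The vector $\kappa$ is supported on $S_F$, and the factors of $\nu^\omega$ indexed by $S_F$ are absolutely continuous. Hence the set is null for the limit measure.

Thus $(*)$ gives convergence once a continuous compactly supported cutoff in $\zeta$ is inserted. Let the cutoff increase to $1$. The error for $\omega_t$ tends to zero uniformly by (4.8), and monotone convergence applies for $\omega$. So $\Psi_u(\omega_t)\to\Psi_u(\omega)$.

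A second application of $(*)$, now to (4.7), yields

$$e^{\tau t}p(t,u)/g(t)\to\int\Psi_u\,dQ<\infty. \tag{4.9}$$

**Step 4: the measure $Q$.** By Lemma 3, $Q$ is carried by the disjoint sets $\Omega_F$. Fix $F$. Let $\varphi\ge0$ be a continuous function of the coordinates $\omega_k\in[0,\infty)$, $k\notin E_F$, with compact support. Extend it by zero to $\Omega$. By the portmanteau theorem,

$$\int_{\Omega_F}\varphi\,dQ=\lim_{R\to\infty}\limsup_t\frac1{g(t)}\int_{tP}\varphi(\lambda(x))\,1\Big\{\min_{k\in E_F}\lambda_k(x)>R\Big\}\ell(x)\,dx.$$

Write $x=x'+\xi$ as in (3.3). Then $\varphi(\lambda(x))=\varphi(\iota_F\xi)$, and this vanishes unless $\xi$ lies in a fixed bounded set. We may therefore replace $\lambda_k(x)$ by $\lambda_k(x')$ in the indicator. Indeed, the new indicator lies between the old ones for $R+C$ and $R-C$, so the double limit is unchanged.

For large $R$, the integral then runs over a product set: $x'$ ranges over the domain of $H_F(t,R)$, and $\xi$ over the part of $\Gamma_F$ where $\varphi(\iota_F\xi)\ne0$. On this set, uniformly as $R\to\infty$,

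$$\ell(x)=(1+o(1))\,\ell^F(\xi)\prod_{j\in S_F}\ell_j(x_j').$$

Consequently

$$\int_{\Omega_F}\varphi\,dQ=w_F\int_{\Gamma_F}\varphi(\iota_F\xi)\,\ell^F(\xi)\,d\xi.$$

The limit defining $w_F$ exists by monotonicity in $R$. It is finite because $\varphi$ can be chosen to make the last integral positive. This proves (4.2).

**Step 5: removing the partition of unity.** By (4.2) and (4.9), it remains to prove

$$\int_{\Gamma_F}\Psi_u(\iota_F\xi)\,\ell^F(\xi)\,d\xi=\Phi_F(u). \tag{4.10}$$

In $\Psi_u(\iota_F\xi)$ substitute $z=\zeta+\xi$. Because $\mathbf 1\cdot\xi=0$, the measure $\ell^F(\xi)\nu^{\iota_F\xi}(d\zeta)$ becomes

$$\Lambda(dz)=\prod_{j\in S_F}e^{-z_j}dz_j\prod_{j\in B\setminus S_F}\mathbb P(\eta_j\in dz_j).$$

We have $s_i=(A\xi)_i$ for $i\in I_F$ and $s_i=\infty$ otherwise. So the indicator becomes $1\{(Az+W)_{I_F}>u_{I_F}\}$. A translation in $L_P$ shows that

$$D(\iota_F\xi,z-\xi)=\int_{L_F+\Gamma_F}e^{-\epsilon|z-\xi'|}\,d\xi'=:D_F(z),$$

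which does not depend on $\xi$. The left side of (4.10) is thus

$$\mathbb E\int1\{(Az+W)_{I_F}>u_{I_F}\}\;\frac{\int_{\Gamma_F}e^{-\epsilon|z-\xi|}\,d\xi}{D_F(z)}\;\Lambda(dz).$$

Decompose $z_{S_F}=z'+z''$ with $z'\in M_F$ and $z''\in L_F$. The indicator, the density of $\Lambda$ and $D_F(z)$ do not depend on $z''$. The integral of the numerator over $z''$ equals $D_F(z)$. What remains is (2.2). ∎

## 5. Proof of Theorem B

Apply Proposition 5 with $g=H$. Each limit $Q$ is then a probability measure, so some $w_F$ is positive. By Lemma 4, every sequence $t\to\infty$ has a subsequence along which

$$e^{\tau t}p(t,u)/H(t)\to\sum_{F:\,w_F>0}w_F\Phi_F(u)\in(0,\infty)\qquad\text{for all }u. \tag{5.1}$$

*Part 1.* By (5.1), $p(t,u)\asymp e^{-\tau t}H(t)$. Also $\mathbb P(\eta_j>z)\asymp e^{-z}\ell_j(z)$ on $[0,\infty)$.

*Part 2.* We have $p(t+s,u)=p(t,u+sb)$. By Lemma 4, the ratio tends to $e^{-\tau s}$ along every subsequence satisfying (5.1). Hence it converges.

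*Part 3.* The space $V_F$ is the sum of the spaces $V_v$ over the vertices of $F$. So $V_F=V_P$ for all $F$. Suppose that $w_F>0$, so that $\Phi_F$ is finite. If $i\notin I_P$, then $\mathbf e_i\in V_F$ and $y_i=0$. By Lemma 4, $\Phi_F$ is then constant in $u_i$, and so $i\notin I_F$. Thus $I_F=I_P=:I$ and $V_F'=V_P'$.

In (3.4), condition on the $\eta_j$ with $j\in B\setminus S_F$, and translate $w$ by $\sum_{j\in B\setminus S_F}\eta_j(a_j)_I\in V_P'$. This gives

$$\Phi_F=c'\,\Phi_P\prod_{j\in B\setminus S_F}\mathbb Ee^{\eta_j}$$

for a constant $c'\in(0,\infty)$. All factors are positive, hence finite. Every limit in (5.1) is therefore a positive multiple of $\Phi_P$.

*Part 4.* The only face is $P$, and $H_P(t,R)=H(t)=\prod_j\ell_j(t\kappa_j)$ for large $t$. So $w_P=1$ along every subsequence. ∎

## 6. Proof of Theorem A

**Lemma 6.** *Let $F$ be a face.*

1. *As $\delta\downarrow0$, $Z_F(\delta)=O\big(\delta^{\rho(F)-\rho}|\log\delta|^m\big)$.*
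2. *If $F$ is critical, then $c_F=\lim_{\delta\downarrow0}Z_F(\delta)/|\log\delta|^m$ exists and is finite. It is positive exactly when $F$ is dominant.*

*Proof.* If $F$ is a vertex, then $Z_F$ is eventually a positive constant, and both claims are clear. Let $f=\dim F\ge1$.

The barycentric subdivision of $F$ has one full-dimensional simplex for each flag of faces $G_0\subset\dots\subset G_f=F$ with $\dim G_l=l$. Let $o_l$ be the centroid of $G_l$. Up to a null set, this simplex is parametrized by $v=(v_0,\dots,v_{f-1})\in[0,\infty)^f$ through

$$x=\sum_{l=0}^f(r_l-r_{l+1})o_l,\qquad r_l=e^{-(v_0+\dots+v_{l-1})}\ \ (0\le l\le f),\qquad r_{f+1}=0.$$

We have $dx=\Delta\,r_1\cdots r_f\,dv$, where $\Delta$ is $f!$ times the volume of the simplex.

For $k\in E_F$, let $l(k)$ be the first $l$ with $k\in E_{G_l}$. Then

$$\lambda_k(x)=r_{l(k)}h_k(v),\qquad h_k(v)=\sum_{l\ge l(k)}\frac{r_l-r_{l+1}}{r_{l(k)}}\,\lambda_k(o_l).$$

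The function $h_k$ is a convex combination of fixed positive numbers, with weights that are polynomials in the $e^{-v_l}$. So it extends to a positive continuous function on $[0,\infty]^f$. The same holds for $h=\Delta\prod_{j\in S_F}K_jh_j^{\beta_j}$.

In $r_1\cdots r_f\prod_{j\in S_F}r_{l(j)}^{\beta_j}$, the power of $e^{-v_l}$ is

$$(f-l)+\sum_{j\in S_F\setminus S_{G_l}}\beta_j=\rho(F)-\rho(G_l).$$

Some $k$ has $l(k)=f$, so $\min_{k\in E_F}\lambda_k(x)\asymp r_f=e^{-|v|}$. The contribution of the simplex to $Z_F(\delta)$ therefore lies between $\mathcal I(|\log\delta|-C)$ and $\mathcal I(|\log\delta|+C)$, where

$$\mathcal I(T)=\int_{v\ge0,\ |v|<T}h(v)\exp\Big(-\sum_{l<f}\big(\rho(F)-\rho(G_l)\big)v_l\Big)dv. \tag{6.1}$$

Put $d_l=\rho-\rho(G_l)\ge0$ for $0\le l\le f$. At most $m+1$ of these numbers vanish. With $v_f=T-|v|$, the exponent in (6.1) equals $d_fT-\sum_{l\le f}d_lv_l$. Hence $\mathcal I(T)$ is at most $Ce^{d_fT}$ times the value at $T$ of the convolution of the functions $r\mapsto e^{-d_lr}1\{r\ge0\}$, $0\le l\le f$. That value is $O(T^m)$. This proves part 1.

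Now let $F$ be critical, so that $d_f=0$. Let $O=\{l<f:d_l=0\}$. Then $|O|\le m$. If $|O|<m$, then $\mathcal I(T)=o(T^m)$. If $|O|=m$, substitute $v_l=Tv_l'$ for $l\in O$. Dominated convergence gives

$$\frac{\mathcal I(T)}{T^m}\longrightarrow\frac1{m!}\int_{[0,\infty)^{f-m}}h(v)\big|_{v_l=\infty\ (l\in O)}\prod_{l<f,\ l\notin O}e^{-d_lv_l}\,dv_l\ \in(0,\infty). \tag{6.2}$$

Thus $c_F$ exists and is the sum of (6.2) over the flags with $|O|=m$. Every chain of faces of $F$ extends to a flag, so such flags exist exactly when $F$ is dominant. ∎

**Proof of Theorem A.** Take $\ell_j(z)=K_j\max(z,1)^{\beta_j}$ and $g(t)=t^\rho(\log t)^m$ for $t\ge2$. For $R\ge1$, scaling gives

$$H_F(t,R)=t^{\rho(F)}Z_F(R/t). \tag{6.3}$$

We first check that $H=O(g)$. Let $o$ be the centroid of $P$, and choose $t_0$ with $\lambda_k(t_0o)>1$ for all $k\in E_P$. Translation by $t_0o$ maps $tP$ into the domain of $H_P(t+t_0,1)$, and it changes $\ell$ by a bounded factor. Since $S_P=B$, equation (6.3) and Lemma 6 give

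$$H(t)\le CH_P(t+t_0,1)=O(g(t)).$$

So Proposition 5 applies. If $F$ is not critical, then $\limsup_tH_F(t,R)/g(t)\le CR^{\rho(F)-\rho}$, and hence $w_F=0$. If $F$ is critical, then $H_F(t,R)/g(t)\to c_F$ for each $R\ge1$, and hence $w_F=c_F$.

These values do not depend on the subsequence. So (4.3) proves (2.4), together with the finiteness of $\Phi_F$ for dominant $F$. Positivity and the last assertion follow from Lemma 4. ∎

## 7. Proof of Theorem C

Condition (M) holds by Lemma 2. Statement 2 says that $I_P=[d]$ and that all the $V_v$ coincide. It implies statement 1 by Theorem B(3) and Lemma 4. For the converse, suppose that statement 2 fails.

**Case 1: $I_P\ne[d]$.** Take the $\eta_j$ standard exponential. Then $\rho(F)=\dim F$, so $P$ is the only dominant face. By Theorem A, $e^Y$ is not regularly varying on $(0,\infty)^d$.

**Case 2: $I_P=[d]$, and there are vertices $v,v'$ with $V_{v'}\not\subset V_v$.** Here $I_F=[d]$ and $E_F=S_F$ for all faces, and $y>0$. We construct tails for which $v$ and $v'$ dominate alternately.

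Choose $t_k\to\infty$ and $C^1$ functions $\psi_j:[0,\infty)\to[n+1,(n+1)^2]$, $j\in B$, with $|\psi_j'(z)|\le1/(1+z)$ and the following property. On $[\sqrt{t_k},t_k^2]$ with $k$ even,

$$\psi_j=n+1\ \ (j\in S_v),\qquad \psi_j=(n+1)^2\ \ (j\notin S_v).$$

For $k$ odd, the same holds with $v'$ in place of $v$. This is possible if $t_k$ grows fast enough, because $\int_0^\infty dz/(1+z)=\infty$.

Put $\ell_j(z)=(1+z)^{-\psi_j(z)}$. Then $(\log\ell_j)'<1$ and $(\log\ell_j)'\to0$. So $\mathbb P(\eta_j>z)=e^{-z}\ell_j(z)$, $z\ge0$, defines non-negative variables satisfying (T). They also satisfy $\mathbb Ee^{\eta_j}=1+\int_0^\infty\ell_j<\infty$. For $j\notin B$, take $\eta_j$ standard exponential.

Let $t=t_k$ with $k$ even, and write $x\in tP$ as $tv+\xi$ with $\xi\in\Gamma_v$. On $\Gamma_v$ we have $|\xi|\asymp\max_{j\notin S_v}\xi_j$, by the injectivity noted after (3.3). Hence

$$\ell^v(\xi)\le C(1+|\xi|)^{-n-1}.$$

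Fix a small $\delta>0$. For $\xi\in\Gamma_v$ with $|\xi|\le\delta t$, we have $x\in tP$ and $x_j\asymp t$ for $j\in S_v$. Therefore

$$\ell(x)\asymp t^{-(n+1)|S_v|}\,\ell^v(\xi).$$

It follows that $H(t)\ge ct^{-(n+1)|S_v|}\ge ct^{-n(n+1)}$. It also follows that the region $R<|\xi|\le\delta t$ contributes at most $CH(t)/R$ to $H(t)$.

If $|\xi|>\delta t$, then $x_j\asymp t$ for some $j\notin S_v$, and so $\ell(x)\le Ct^{-(n+1)^2}$. This region contributes $O(t^{n-(n+1)^2})=o(H(t))$.

With $g=H$, the coordinates outside $S_v$ are thus tight under $Q_t$. Every weak limit $Q$ is therefore carried by $\Omega_v$, and (4.2) gives $w_F=0$ for $F\ne\{v\}$. By (4.3),

$$p(t_k,u)/p(t_k,0)\to\Phi_v(u)/\Phi_v(0)\qquad(k\text{ even}).$$

In the same way, the limit along odd $k$ is $\Phi_{v'}(u)/\Phi_{v'}(0)$.

It remains to show that these limits differ. The positive function $\phi(u)=e^{y\cdot u}\Phi_v(u)$ is invariant under translations by $V_v$. By (3.4),

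$$\int_{V_v^\perp}\phi(u)\,du=c\int_{\mathbb R^d}e^{y\cdot u}\,\mathbb P(W_v>u)\,du=\frac{c\,\mathbb Ee^{y\cdot W_v}}{y_1\cdots y_d}<\infty.$$

If $\Phi_{v'}$ were proportional to $\Phi_v$, then by Lemma 4 the function $\phi$ would be invariant under $V_v+V_{v'}$. That space contains a line in $V_v^\perp$, so the integral would be infinite. Hence $p(t,u)/p(t,0)$ fails to converge for some $u$. ∎

## 8. Proof of Theorem D

Every row of the coefficient matrix is non-negative and contains a $1$. Hence the program is feasible, and the inequalities $y\cdot a_j\le1$ imply $y_i\le1$ for all $i$. For $\theta\ge0$ near $y$, independence gives

$$\mathbb Ee^{\theta\cdot W^0}=\prod_i\mathbb E\big[U_0^{\theta_i}\mid U_0>0\big]<\infty.$$

Together with Lemma 2, this proves (M). Condition on all $U_{h_i}$ being positive and apply Theorem A. This gives the first assertion.

Now let $d=2$. We claim that $I_P=\{1,2\}$. Otherwise one coordinate of $y$ vanishes, and so $\tau=y_1+y_2\le1$. All entries of $A$ are at most $1$. Every $x\in P$ then satisfies

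$$1\le(Ax)_i\le\mathbf 1\cdot x=\tau\le1,\qquad i=1,2.$$

So both constraints are equalities on $P$, a contradiction. Thus $I_F=\{1,2\}$ for every face, and Theorem A gives regular variation on $(0,\infty)^2$.

It also follows that

$$P=\Big\{x\ge0:\ \mathbf 1\cdot x=\tau,\ \ \sum_{j\in B}(a_{1j}-a_{2j})x_j=0\Big\}.$$

The faces correspond, with inclusions preserved, to non-empty supports $S\subset B$ of two kinds.

- All columns in $S$ have equal entries. These columns all equal $\mathbf 1/\tau$. Then $\dim F=|S|-1$, $\rho(F)=|S|\gamma-1$ and $V_F=\mathbb R\mathbf 1$.
- The differences $a_{1j}-a_{2j}$, $j\in S$, take both signs. Then $\dim F=|S|-2$, $\rho(F)=|S|\gamma-2$ and $V_F=\mathbb R^2$.

Suppose that $n_0\ge1$. If $\gamma<0$, the critical faces are the vertices of the first kind. If $\gamma=0$, they are all the faces of the first kind. If $\gamma>0$, the only candidates are the largest face of the first kind, with value $n_0\gamma-1$, and, when $n_1>0$, the face $P$, with value $(n_0+n_1)\gamma-2$. These two values agree exactly when $n_1\gamma=1$. In that case $m=1$ and only $P$ is dominant.

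Suppose that $n_0=0$. Then all faces are of the second kind. The critical faces are the vertices if $\gamma<0$, all faces if $\gamma=0$, and $P$ alone if $\gamma>0$. This proves the table.

In the first three rows, the dominant faces are of the first kind and have supports of equal size. Their vectors $W_F$ thus have the same law, and (3.4) shows that $\Phi_F(u)$ is proportional to $\mathbb E\exp(\tau\min_i(W_F-u)_i)$. In the other rows, the dominant faces have $V_F=\mathbb R^2$, and Lemma 4 gives $G(u)=e^{-y\cdot u}$. ∎
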